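\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cee}{\mathfrak{c}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{The dimensions of cosmic spaces and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show in ZFC that whenever $1\le m\le n\le\infty$ there are a first-countable cosmic space and a cosmic topological group with $\dim=m$ and $\ind=\Ind=n$. Stratifiable spaces satisfy $\Ind\le\dim+1$, and this bound is attained in every positive finite dimension.
\end{abstract}
\maketitle

\section*{Introduction}

On regular spaces with a countable base the functions $\dim$, $\ind$ and $\Ind$ agree. A regular space is \emph{cosmic} if it has merely a countable \emph{network}: a countable family $\mathcal N$ of sets such that whenever $O$ is a neighbourhood of $x$ one has $x\in N\subseteq O$ for some $N\in\mathcal N$. Cosmic spaces still satisfy $\dim\le\ind=\Ind$, and $\dim=0$ implies $\ind=0$. Arkhangel$'$ski\u{\i} asked whether they satisfy $\dim=\ind$, and he posed the same problem for first-countable cosmic spaces and for cosmic topological groups.

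A cosmic space with $\dim=1$ and $\ind\ge2$ was obtained by Delistathis and Watson~\cite{DW} from the Continuum Hypothesis, and by Dow and Hart~\cite{DH} from Martin's Axiom for $\sigma$-centered partial orders. Charalambous~\cite{Ch} then found one with $\dim=1$ and $\ind=2$ in ZFC. We know of no earlier example with a larger gap. The problem for groups has remained open, see \cite[Problem~1]{DS}, \cite{AvM} and \cite[Question~1]{L2}. The nearest result is Shakhmatov's precompact Lindel\"of $\Sigma$-group with $\dim=1$ and $\ind=\infty$, see~\cite{DS}.

We prove, in ZFC, that the restrictions listed above are the only ones, even for groups.

\begin{theorem}\label{thm.spaces}
Let $1\le m\le n\le\infty$. There is a first-countable cosmic space $X$ such that $\dim X^k=m$ and $\ind X^k=\Ind X^k=n$ for all positive integers $k$. There is also an $\aleph_0$-space with these dimensions.
\end{theorem}

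\begin{theorem}\label{thm.groups}
Let $1\le m\le n\le\infty$. There is a precompact Abelian topological group $G$ with a countable network such that $\dim G=m$ and $\ind G=\Ind G=n$.
\end{theorem}

The same method determines the possible values of $\dim$ and $\Ind$ on stratifiable spaces, separable or not.

\begin{theorem}\label{thm.strat}
Every stratifiable space $X$ satisfies $\dim X\le\Ind X\le\dim X+1$. For every positive integer $m$ there are a first-countable stratifiable cosmic space and a stratifiable cosmic Abelian group with $\dim=m$ and $\ind=\Ind=m+1$.
\end{theorem}

Oka~\cite{Oka} proved $\dim=\Ind$ for his subclass $EM_3$ of the stratifiable spaces, and Mizokami~\cite{Miz} proved it for $\mu$-spaces. So there are stratifiable spaces outside both classes.

Our examples contradict two statements of Leibo, that $\dim=\Ind$ for first-countable paracompact $\sigma$-spaces~\cite{L1} and for stratifiable spaces~\cite{L2}. In \cite[Construction~3.4]{L2} the estimate $\rho(y_i,z)\ge|1/i-1/k|$ is deduced from $\rho(y_i,y)\ge1/i$ and $\rho(y,z)\le1/k$. This deduction is valid only for $i\le k$, but the estimate is used for $i>k$ as well. The note~\cite{L1} refers elsewhere for its proofs, and we have not examined these.

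As in \cite{DW} and \cite{DH}, we refine a separable metrizable topology so that partitions acquire dimension, and we bound $\dim$ by the sum theorem and inverse limits. The difference is that all refinements are cut from one semicontinuous function and are placed on uncountably many disjoint fibres, somewhat as in Vop\v{e}nka's compact examples~\cite{Vo}. This requires no additional axioms and can be iterated. The function is a universal selector of the kind that goes back to Mazurkiewicz~\cite{Maz}, and the new neighbourhoods resemble McAuley's bow-ties~\cite{McA}. The powers are controlled by a variant of the method of Anderson and Keisler~\cite{AK}. The inequality in Theorem~\ref{thm.strat} is related to the theorem that almost zero-dimensional spaces are at most one-dimensional~\cite{OT,LP}.

Sections~\ref{sec.function} and~\ref{sec.fibre} describe the function and the refinement at one fibre. Section~\ref{sec.plan} gives the plan and the tools for estimating dimensions. The three theorems are proved in Sections~\ref{sec.execution}, \ref{sec.groups} and~\ref{sec.strat}.

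We use the following facts from \cite{En} and \cite{Gr} without further mention. Subspaces and countable products of cosmic spaces are cosmic, and cosmic spaces are hereditarily Lindel\"of and perfectly normal. In perfectly normal spaces $\dim$ and $\Ind$ are monotone and satisfy the countable closed sum theorem. The \emph{sum theorem} therefore also applies to countable covers by locally closed sets.

\section{A universal function}\label{sec.function}

We identify $C=2^\omega$ with the middle-third set, so that it is ordered lexicographically, and we write $I=[0,1]$. The map $\nu:C\to I$ given by $\nu(a)=\sum_i a(i)2^{-i-1}$ is continuous, non-decreasing and onto. A subset of a product $M\times N$ is \emph{full} (over $M$) if it is closed and projects onto $M$.

\begin{proposition}\label{prop.u}
There is a lower semicontinuous function $u:C\to C$ such that $\{c:(c,u(c))\in K\}$ has cardinality $\cee$ for every full $K\subseteq C\times C$.
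\end{proposition}

\begin{proof}
Let $\{O_i:i\in\omega\}$ be a base for $C\times C$, and for $c\in C$ let $K^c$ be the complement of $\bigcup\{O_i:c(2i)=1\}$. The set
\[
\Phi=\{(c,a):(c,a)\in K^c\}\cup\bigl(C\times\{\max C\}\bigr)
\]
is full. Put $u(c)=\min\{a:(c,a)\in\Phi\}$. Each set $\{c:u(c)\le b\}$ is the projection of a compact set, so $u$ is lower semicontinuous.

Let $K$ be full. As $K^c$ does not depend on the odd digits of $c$, there are $\cee$ many $c$ with $K^c=K$. For these, $u(c)$ is the minimum of the nonempty set $\{a:(c,a)\in K\}$.
\end{proof}

\section{Refining one fibre}\label{sec.fibre}

Let $Z=C^\omega\times C$, with its usual topology $\tau_e$. We write its points as $z=(p,c)$ and put $u(z)=u(c)$. Let $\mu$ be the topology generated by $\tau_e$ and $u$. It is separable and metrizable.

Fix a homeomorphism $\gamma:Z\to C$. The \emph{cylinder} $[z]_k$ consists of the points $z'$ for which $\gamma(z')$ and $\gamma(z)$ have the same first $k$ digits. Any two cylinders are nested or disjoint.

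Let $F\subseteq Z$ be closed and nonempty. For $z\notin F$ let $W_F(z)$ be the largest cylinder that contains $z$ and misses $F$. Define
\[
u^F(z)=\begin{cases}u(z)&\text{if }z\in F,\\ \min u[W_F(z)]&\text{if }z\notin F.\end{cases}
\]
The minimum exists by semicontinuity. Clearly $u^F\le u$. Off $F$ the function $u^F$ is locally constant, and its values there lie in the countable set
\[
\Delta=\{\min u[W]:W\text{ a cylinder}\},
\]
which does not depend on $F$.

\begin{proposition}\label{prop.ext}
The function $u^F$ is lower semicontinuous for $\tau_e$ and continuous for $\mu$.
\end{proposition}

\begin{proof}
Only points $z\in F$ need attention. Let $z_i\to z$ in $\tau_e$. If $z_i\in[z]_k\setminus F$ then $W_F(z_i)\subseteq[z]_k$, because $[z]_k$ meets $F$. Hence $u^F(z_i)=u(z_i')$ for points $z_i'$ that converge to $z$, and so $\liminf u^F(z_i)\ge u(z)$. If $z_i\to z$ in $\mu$, then also $\limsup u^F(z_i)\le\lim u(z_i)=u(z)$.
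\end{proof}

\section{The plan}\label{sec.plan}

\subsection*{The topology}

We start with a separable metrizable space $(S,\tau_e)$, which will be $Z$ or $Z\times I^m$, and with maps $\varphi_s$ ($s\in\Sigma$) from $S$ into separable metrizable spaces. All these maps will be continuous for a single separable metrizable topology finer than $\tau_e$. For $J\subseteq\Sigma$ let $\tau_J$ be generated by $\tau_e$ and the $\varphi_s$ with $s\in J$, and put $\tau=\tau_\Sigma$.

The topology $\tau$ is Tychonoff, and it is cosmic because a countable base of the finer topology is a network for it. Our examples will be subspaces $X$ of $(S,\tau)$. As $X^k$ is hereditarily Lindel\"of, each of its open sets is open in $(X,\tau_J)^k$ for some countable $J$.

Each $\varphi_s$ will be locally constant off one fibre. A given partition involves only countably many $\varphi_s$, so it cannot take account of the new topology on most fibres. This is what makes $\ind X$ large.

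\subsection*{The inductive dimensions}

The next proposition turns an upper bound on dimension into a full set.

\begin{proposition}\label{prop.cut}
Let $Y$ be cosmic, let $f:Y\to I^d$ be continuous and let $r\ge0$. Assume that $\ind Y<d+r$, or that $r=0$ and $\dim Y<d$. Then there are $L\subseteq Y$ with $\ind L<r$ and a finite family $\mathcal U$ of open subsets of $Y$ with the following property.

Let $e$ map a subset $Y'$ of $Y$ into a metrizable space $M$, and suppose that for $U\in\mathcal U$ the set $U\cap Y'$ is open in the topology generated on $Y'$ by $e$ and $f$. Then there is $K\subseteq M\times I^d$, full over $M$, such that
\[
\{y\in Y':(e(y),f(y))\in K\}\subseteq L.
\]
\end{proposition}

\begin{proof}
Put $L_0=Y$. For $i<d$ choose a partition $L_{i+1}$ in $L_i$ between the traces of $\{f_i\le\frac13\}$ and $\{f_i\ge\frac23\}$, in such a way that $L=L_d$ satisfies $\ind L<r$. Under the first assumption this is possible because $\ind=\Ind$. Under the second it is possible because any $d$ pairs of disjoint closed sets in $Y$ admit partitions with empty intersection. Let $U_i$ and $V_i$ be open sets of $Y$ whose traces on $L_i$ are the two sides of $L_{i+1}$, the side $U_i$ containing the points with $f_i\le\frac13$. Let $\mathcal U$ consist of these sets.

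Given $Y'$ and $e$, put $h=(e,f)$. The sets $h[U_i\cap L_i\cap Y']$ and $h[V_i\cap L_i\cap Y']$ are separated in $M\times I^d$, since $U_i\cap Y'$ and $V_i\cap Y'$ are preimages of open sets. The $i$th cube coordinate is less than $\frac23$ on the first set and greater than $\frac13$ on the second. So they remain separated if we add to the first the face where this coordinate is $0$, and to the second the face where it is $1$. Enclose the enlarged sets in disjoint open sets, and let $K_i$ be the complement of their union.

Partitions between the $d$ pairs of opposite faces of $I^d$ always have a common point, so $K=\bigcap_{i<d}K_i$ is full. If $y\in Y'\cap L_i$ and $h(y)\in K_i$ then $y\in L_{i+1}$. Thus $h(y)\in K$ implies $y\in L$.
\end{proof}

\subsection*{The covering dimension}

Suppose we are given a continuous map $\gamma:(S,\tau_e)\to C$, countably many functions $t_j:S\to\R$, and a countable set $\Lambda\subseteq\R$ containing $1$. Fix $\theta\in\R$ outside the $\Q$-linear span of $\Lambda$, and put $D=\theta+\Q$. Call $X\subseteq S$ \emph{generic} if it has a well-order $\prec$ such that, for all $x\in X$,
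\[
\gamma(x)\notin\operatorname{span}_\Q\bigl(\{\theta\}\cup\Lambda\cup\{\gamma(y):y\prec x\}\cup\{t_j(y):y\prec x,\ j\text{ arbitrary}\}\bigr).
\]
In particular $\gamma$ is then one-to-one on $X$. Let $X^{(k)}$ be the set of $k$-tuples of distinct points of $X$, and for $x\in X^{(k)}$ and $i<k$ put
\[
\sigma_{i,j}(x)=t_j(x_i)+\sum_{l\ne i}\gamma(x_l).
\]

\begin{proposition}\label{prop.generic}
Let $\mathcal R$ be a family of at most $\cee$ subsets of $S$, with $|\gamma[R]|=\cee$ for all $R\in\mathcal R$. Then some generic $X\subseteq\bigcup\mathcal R$ meets every member of $\mathcal R$. If $X$ is generic and $x\in X^{(k)}$, then
\begin{enumerate}
\item $\sigma_{i,j}(x)\in D$ implies that $x_i$ is the $\prec$-largest entry of $x$;
\item $\lambda+\sum_{l\ne i}\gamma(x_l)\notin D$ for all $\lambda\in\Lambda$ and $i<k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose one point from each member of $\mathcal R$, in a recursion of length at most $\cee$. At every stage the span to be avoided has cardinality less than $\cee$.

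For $k=1$ statement (1) is trivial and (2) holds by the choice of $\theta$. For $k>1$, a failure of either statement would put $\gamma(x_l)$ in the forbidden span, where $x_l$ is the largest entry with $l\ne i$.
\end{proof}

Call a subset of $S$, with a given topology, \emph{$m$-simple} if that topology is generated by $\gamma$, a map into a zero-dimensional separable metrizable space, and at most $m$ of the functions $t_j$.

\begin{proposition}\label{prop.dim}
Let $X$ be generic. Suppose that every finite subset of $\Sigma$ lies in a finite set $J$ for which $(X,\tau_J)$ is a finite union of locally closed $m$-simple subspaces. Then $\dim(X,\tau)^k\le m$ for all $k$.
\end{proposition}

\begin{proof}
Let $J$ be such a finite set. Sort the points of $(X,\tau_J)^k$ according to which entries coincide and to which subspaces the entries belong. This gives finitely many locally closed sets, each homeomorphic to a set $H=X^{(l)}\cap\prod_{i<l}Y_i$ with all $Y_i$ $m$-simple.

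Among the maps that generate the topology of $H$ we may replace $t_j(x_i)$ by $\sigma_{i,j}(x)$, since the difference is a sum of values of $\gamma$. For each $i$ at most $m$ indices $j$ occur. By Proposition~\ref{prop.generic}(1), at each point at most $m$ of these functions have their value in $D$. So $H$ embeds in the product of a zero-dimensional separable metrizable space and the set of points of some $\R^N$ with at most $m$ coordinates in $D$. The latter set is a translate of a N\"obeling space and has dimension at most $m$. By the sum theorem, $\dim(X,\tau_J)^k\le m$.

A finite open cover of $(X,\tau)^k$ is open in $(X,\tau_J)^k$, where $J$ is the union of an increasing sequence of finite sets $J_i$ as above. This space is the inverse limit of the separable metrizable spaces $(X,\tau_{J_i})^k$. Its dimension is therefore at most $m$ by Nagami's theorem \cite[Theorem~1.13.4]{En}, and the cover has a refinement of the required order.
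\end{proof}

\section{The execution}\label{sec.execution}

We prove Theorem~\ref{thm.spaces}. If $m=\infty$ the Hilbert cube will do, so let $m$ be finite.

\subsection{The space}

Fix a homeomorphism $(\pi_j)_{j\in\omega}:C\to C^\omega$, and define $u_j=\pi_j\circ u$ and $t_j=\nu\circ u_j$ on $S=Z$. Put
\[
n_0=0,\qquad n_\ell=m+\ell-1\quad(\ell\ge1).
\]
For a finite sequence $s$ of points of $C$ let $F_s=\{(p,c):p\text{ extends }s\}$, and write $u^s_j=\pi_j\circ u^{F_s}$ and $t^s_j=\nu\circ u^s_j$. Let $\Sigma$ be the set of those $s$ with $n_{|s|}<n$. For $s\in\Sigma$ of length $\ell$ we have $n_{\ell+1}\le n$, and we put
\[
\varphi_s=\bigl((u^s_j)_{j<n_\ell},\ (t^s_j)_{n_\ell\le j<n_{\ell+1}}\bigr).
\]
Thus at each level the real coordinates of the earlier levels are replaced by Cantor coordinates, and new real coordinates are added.

By Proposition~\ref{prop.ext} every $\varphi_s$ is $\mu$-continuous, so $\tau$ is cosmic. A point $z$ lies in only countably many $F_s$, and all other $\varphi_s$ are constant on a $\tau_e$-neighbourhood of $z$. Hence $\tau$ is first-countable.

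Let $J\subseteq\Sigma$ be closed under initial segments. For $s\in J$ put
\[
R_s=F_s\setminus\bigcup\{F_{s'}:s'\in J\text{ properly extends }s\}.
\]
We shall use the following observation.
\begin{enumerate}
\item[$(*)$] On $R_s$ the topology $\tau_J$ is generated by $\tau_e$, the $u_j$ with $j<n_{|s|}$, and the $t_j$ with $n_{|s|}\le j<n_{|s|+1}$.
\end{enumerate}
Indeed, on $F_s$ these functions are the coordinates of $\varphi_s$. If $s'$ is an initial segment of $s$, then on $F_s$ the map $\varphi_{s'}$ is a continuous function of $\varphi_s$. For any other $s'\in J$ the set $F_{s'}$ misses $R_s$, so $\varphi_{s'}$ is locally constant there.

Let $\Lambda=\{1\}\cup\{\nu(\pi_j(a)):a\in\Delta,\ j\in\omega\}$. By Propositions~\ref{prop.u} and~\ref{prop.generic} there is a generic $X\subseteq Z$ that meets all the sets
\begin{equation}\label{eq.req}
\{(p,c):(c,u(c))\in K\}\qquad(p\in C^\omega,\ K\subseteq C\times C\text{ full}).
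\end{equation}
We give $X$ the topology $\tau$.

\subsection{The lower bounds}

For $s\in C^\ell$ and $K\subseteq Z\times C^{n_\ell}$, full over $Z$, put
\[
X(s,K)=\bigl\{z\in X\cap F_s:\bigl(z,(u_j(z))_{j<n_\ell}\bigr)\in K\bigr\}.
\]

\begin{proposition}\label{prop.lower}
If $\ell\le\ell'$ and $n_{\ell'}\le n$, then $\ind X(s,K)\ge n_{\ell'}-n_\ell$ for all such $s$ and $K$.
\end{proposition}

\begin{proof}
We use induction on $\ell'-\ell$. For $\ell'=\ell$ we must show that $X(s,K)\ne\emptyset$. Take $p\in C^\omega$ extending $s$. The set of pairs $(c,a)$ with $\bigl((p,c),(\pi_j(a))_{j<n_\ell}\bigr)\in K$ is full in $C\times C$, and $X$ meets the corresponding set~\eqref{eq.req}.

Let $\ell'>\ell$, so that $s\in\Sigma$. Put $Y=X(s,K)$, $d=n_{\ell+1}-n_\ell$ and $r=n_{\ell'}-n_{\ell+1}$, and suppose that $\ind Y<d+r$. The map $f=(t_j)_{n_\ell\le j<n_{\ell+1}}$ is continuous on $Y$, so Proposition~\ref{prop.cut} gives $L$ and $\mathcal U$. Take a countable $J\subseteq\Sigma$, closed under initial segments and containing $s$, such that the members of $\mathcal U$ are $\tau_J$-open in $Y$. Choose $q\in C$ with $s'=s^\frown q\notin J$. Then $F_{s'}\subseteq R_s$.

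By $(*)$ the conclusion of Proposition~\ref{prop.cut} applies to $Y'=Y\cap F_{s'}$, $M=Z\times C^{n_\ell}$ and $e(z)=(z,(u_j(z))_{j<n_\ell})$. Let $K'\subseteq M\times I^d$ be the resulting full set, and put
\[
K''=\bigl\{(z,a,b)\in Z\times C^{n_\ell}\times C^d:(z,a)\in K,\ (z,a,\nu(b_0),\dots,\nu(b_{d-1}))\in K'\bigr\}.
\]
This set is full over $Z$, and $X(s',K'')\subseteq L$. The inductive hypothesis yields $\ind L\ge r$, a contradiction.
\end{proof}

Taking $\ell=0$ we obtain $\ind X\ge n$. Next, suppose that $\dim X<m$. The inductive step, with $\ell=0$, $\ell'=1$ and $r=0$, can then be run with the second assumption of Proposition~\ref{prop.cut}, and it gives the same contradiction. So $\dim X\ge m$. Both bounds pass to $X^k$, which contains a copy of $X$.

\subsection{The upper bounds}

If $J$ is finite, nonempty and closed under initial segments, the sets $X\cap R_s$ ($s\in J$) cover $X$. They are locally closed, and by $(*)$ they are $m$-simple for $\tau_J$. Proposition~\ref{prop.dim} gives $\dim X^k\le m$.

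It remains to show that $\ind X^k\le n$ when $n$ is finite. The space $X^k$ is a finite union of locally closed copies of spaces $X^{(l)}$, so it suffices to treat $X^{(k)}$. Its topology is generated by clopen sets and the functions
\[
\sigma^s_{i,j}(x)=t^s_j(x_i)+\sum_{l\ne i}\gamma(x_l)\qquad(s\in\Sigma,\ i<k,\ n_{|s|}\le j<n_{|s|+1}).
\]
If $x_i\notin F_s$ then $t^s_j(x_i)\in\Lambda$. Hence, by Proposition~\ref{prop.generic}(2),
\begin{equation}\label{eq.level}
\sigma^s_{i,j}(x)\in D\quad\text{implies}\quad\sigma^s_{i,j}(x)=\sigma_{i,j}(x).
\end{equation}

\begin{proposition}
Let $H\subseteq X^{(k)}$ and $0\le r\le n+1$. Suppose that there are $r$ pairs $(i,j)\in k\times n$ for which $\sigma_{i,j}$ has a constant value in $D$ on $H$. Then $\ind H\le n-r$.
\end{proposition}

\begin{proof}
We use downward induction on $r$. If $H\neq\emptyset$, then by Proposition~\ref{prop.generic}(1) all the pairs have the same first entry. So $H$ is empty if $r=n+1$.

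Let $r\le n$, and let $D'$ be $D$ without the constant values in question. The space $H$ has a base of finite intersections of clopen sets and sets $\{a<\sigma^s_{i,j}<b\}$ with $a,b\in D'$. The boundary of such a basic set lies in a finite union of closed sets $H'=\{x\in H:\sigma^s_{i,j}(x)=a\}$ with $a\in D'$. By~\eqref{eq.level} we have $\sigma_{i,j}=a$ on $H'$. So either $H'$ is empty or $(i,j)$ is a new pair, and in both cases $\ind H'\le n-r-1$. The sum theorem completes the proof.
\end{proof}

The case $r=0$ gives $\ind X^{(k)}\le n$.

\subsection{An $\aleph_0$-space}

A regular space is an \emph{$\aleph_0$-space} if it has a countable family of sets such that, whenever a compact set lies in an open set, some finite union of members lies between the two.

Let $\mathcal G$ consist of the $\mu$-clopen sets $G\subseteq Z$ whose characteristic function is $\tau_e$-locally constant off a single point $z_G$. Add these characteristic functions to the maps $\varphi_s$, and call the new topology $\tau'$. The proofs of the upper bounds are unaffected, because we have added only clopen sets. In the proof of Proposition~\ref{prop.lower} the set $J$ now also involves countably many $G$, and we choose $q$ so that in addition $F_{s'}$ contains none of their points $z_G$. Thus $(X,\tau')^k$ has the same dimensions as before.

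Suppose that $z_i\to z$ in $\tau'$ but not in $\mu$. By semicontinuity we may pass to a subsequence and find $a\in\R$ with $u(z)<a<u(z_i)$ for all $i$. Choose cylinders $W_i\ni z_i$, with diameters tending to $0$, on which $u>a$. Their union $G$ is $\tau_e$-open, $G\cup\{z\}$ is $\tau_e$-closed, and the $\mu$-neighbourhood $\{u<a\}$ of $z$ misses $G$. So $G\in\mathcal G$, which contradicts $z_i\to z$.

Hence $\tau'$ and $\mu$ have the same convergent sequences. Compact cosmic spaces are metrizable, so every $\tau'$-compact set is $\mu$-compact. A countable base for $\mu$ now shows that $(X,\tau')$ is an $\aleph_0$-space. This proves Theorem~\ref{thm.spaces}.

\section{The groups}\label{sec.groups}

Let $G$ be the free Abelian group on a Tychonoff space $X$. A bounded continuous function $f:X\to\R$ determines a character
\[
\chi_f\Bigl(\sum_j a_jx_j\Bigr)=\exp\Bigl(2\pi i\sum_j a_jf(x_j)\Bigr).
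\]
The decomposition in the next proof is familiar from the theory of free topological groups, see \cite[Chapter~7]{AT}.

\begin{proposition}\label{prop.group}
Let $X$ be a cosmic space with a continuous injection into $C$. Give $G$ a group topology for which the inclusion $X\to G$ and all $\chi_f$ are continuous. Then $G$ is a Hausdorff cosmic group, and
\[
\dim X\le\dim G\le\sup_k\dim X^k,\qquad \ind X\le\ind G\le\sup_k\ind X^k.
\]
\end{proposition}

\begin{proof}
The $\chi_f$ separate points, so $G$ is Hausdorff and hence regular. Let $W_1,\dots,W_k\subseteq X$ be pairwise disjoint preimages of clopen subsets of $C$, and let $a_1,\dots,a_k$ be nonzero integers. The map $h:\prod_jW_j\to G$ given by $h(x)=\sum_ja_jx_j$ is continuous and one-to-one. There are countably many such maps, and their images cover $G\setminus\{0\}$.

We show that $h$ is closed. Let $(x^\alpha)$ be a net in a closed set $E\subseteq\prod_jW_j$ such that $h(x^\alpha)\to g$. We may assume that $x^\alpha$ converges to a point $b$ of $(\beta X)^k$. The $b_j$ are distinct, because the $W_j$ are disjoint clopen sets.

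Suppose that $b_j\notin X$ for some $j$. Take a continuous $f:\beta X\to\R$ with $f(b_j)=1/(2a_j)$ that vanishes at the other $b_l$ and at the finitely many points that occur in $g$. Then $\chi_f(h(x^\alpha))\to-1$ while $\chi_f(g)=1$, which is impossible. So $b\in E$ and $g=h(b)$.

Thus $G$ is a countable union of closed subspaces that embed in finite powers of $X$, and one of them is $X$ itself. The assertions follow from monotonicity and the sum theorem.
\end{proof}

To prove Theorem~\ref{thm.groups} for finite $m$, take the space $X$ of Section~\ref{sec.execution} and give $G$ the topology generated by the $\chi_f$. Then $G$ is a subgroup of a power of the circle, so it is precompact, and Proposition~\ref{prop.group} gives $\dim G=m$ and $\ind G=n$. For $m=\infty$ take the countable power of the circle.

Proposition~\ref{prop.group} shows that for finite $m$ the free Abelian topological group on $X$ has these dimensions too.

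\section{Stratifiable spaces}\label{sec.strat}

A $T_1$-space is \emph{stratifiable} if one can assign to each open set $U$ open sets $U_k$ ($k\in\omega$) such that $\cl U_k\subseteq U=\bigcup_kU_k$, and $U_k\subseteq V_k$ whenever $U\subseteq V$. Such spaces are paracompact and perfectly normal, and they have $\sigma$-discrete networks of closed sets. The class contains the metrizable spaces and is closed under subspaces and countable products. For all this see~\cite{Gr}.

\subsection{The inequality}

All normal spaces satisfy $\dim\le\Ind$, so the first part of Theorem~\ref{thm.strat} follows from the next two propositions. The first is close to \cite[Lemma~3.2]{Oka}. Topological notions without a prefix or subscript refer to the given topology of $X$.

\begin{proposition}\label{prop.rho}
A stratifiable space $X$ has a coarser metrizable topology $\rho$ with $\dim(X,\rho)\le\dim X$ such that
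\begin{enumerate}
\item[(a)] $X$ has a network $\bigcup_i\mathcal N_i$ in which each $\mathcal N_i$ is a $\rho$-discrete family of $\rho$-closed sets;
\item[(b)] every open set $O$ is covered by the interiors of countably many $\rho$-closed subsets of $O$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a network $\bigcup_i\mathcal N_i$ with each $\mathcal N_i$ a discrete family of closed sets. Expand $\mathcal N_i$ to a discrete open family $\{O_i(N):N\in\mathcal N_i\}$, and put
\[
G_{i,k}(N)=O_i(N)\setminus\cl\bigl((X\setminus N)_k\bigr).
\]
This is an open set containing $N$. These sets and the sets $X\setminus\bigcup\mathcal N_i$ form a $\sigma$-discrete family of cozero sets. So they are preimages of open sets under one continuous map into a metrizable space, namely a countable product of hedgehogs. Each $N\in\mathcal N_i$ equals $G_{i,0}(N)\cap\bigcup\mathcal N_i$, so this map separates points.

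By Pasynkov's factorization theorem~\cite{En}, the map factors through a continuous map of $X$ onto a metrizable space of dimension at most $\dim X$. That map is a bijection and defines $\rho$. The members of $\mathcal N_i$ form a relatively $\rho$-open partition of a $\rho$-closed set, which gives (a).

Let $U$ be open and $x\notin\cl U$. Take $i$ and $N\in\mathcal N_i$ with $x\in N\subseteq X\setminus U$. Then $U_k\subseteq(X\setminus N)_k$, so $G_{i,k}(N)$ is a $\rho$-neighbourhood of $x$ that misses $U_k$. Hence $\cl_\rho U_k\subseteq\cl U$. It follows that the sets $\cl_\rho((O_j)_k)$, with $j,k\in\omega$, are as required in (b).
\end{proof}

\begin{proposition}\label{prop.plusone}
Let $X$ be a perfectly normal space with a coarser metrizable topology $\rho$ that satisfies \textup{(a)} and \textup{(b)}. If $\dim(X,\rho)\le n$ then $\Ind X\le n+1$.
\end{proposition}

\begin{proof}
The hypotheses pass to subspaces. We use induction on $n$, the case $n=-1$ being trivial. Let $n\ge0$ and fix a metric $d$ for $\rho$. Let $E$ be a nonempty $\rho$-closed subset of an open set $O$. The main task is to find an open set $W$ with
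\begin{equation}\label{eq.W}
E\subseteq W\subseteq\cl W\subseteq O\quad\text{and}\quad\Ind\Fr W\le n.
\end{equation}

\emph{Two semicontinuous functions.}
Let $E_1,E_2,\dots$ be the sets provided by (b) for $O$, and put
\[
E'=\bigcup_k\{x\in E_k:d(x,E)\le1/k\}.
\]
Then $E\subseteq\Int E'\subseteq E'\subseteq O$. Also $E'$ is $\rho$-closed, since the union is $\rho$-locally finite off $E$. Repeating this step as in Urysohn's lemma, we get $\rho$-closed sets $E(r)\subseteq O$, for dyadic $r\in I$, with $E(0)=E$ and $E(r)\subseteq\Int E(r')$ for $r<r'$. The function
\[
\varphi(x)=\inf\bigl(\{r:x\in E(r)\}\cup\{1\}\bigr)
\]
is continuous, and it is lower semicontinuous for $\rho$. It is $0$ on $E$ and $1$ off $O$.

Let $\varepsilon_i$ be the characteristic function of $X\setminus\bigcup\mathcal N_i$, and put
\[
\psi=\tfrac13+\sum_{i\ge0}3^{-i-2}\varepsilon_i.
\]
Then $\frac13\le\psi\le\frac12$, and $\psi$ is lower semicontinuous for $\rho$. Each $\varepsilon_i$ is a continuous function of the value of $\psi$.

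\emph{The set $W$.}
Take non-decreasing sequences of $\rho$-continuous functions $\varphi_j$ and $\psi_j\ge\frac13$ that converge pointwise to $\varphi$ and $\psi$. As $\dim=\Ind$ for metrizable spaces, there are $\rho$-open sets $V_j$ with
\[
\{\varphi_j\ge\psi_j+2^{-j}\}\subseteq V_j\subseteq\{\varphi_j>\psi_j\}
\]
whose $\rho$-boundaries $B_j$ satisfy $\dim(B_j,\rho)\le n-1$. By the inductive hypothesis $\Ind B_j\le n$. Put $V=\bigcup_jV_j$ and $W=X\setminus\cl V$. Since
\[
\{\varphi>\psi\}\subseteq V\subseteq\{\varphi>\tfrac13\},
\]
we have $E\subseteq W\subseteq\cl W\subseteq O$. Moreover $\Fr W\subseteq\Fr V$.

If $\varphi(x)<\psi(x)$, then $\{\varphi<\psi_{j_0}\}$ is a neighbourhood of $x$ for some $j_0$, and it misses $V_j$ for all $j\ge j_0$. If such a point $x$ is in $\Fr V$, it is therefore in some $B_j$. Thus
\[
\Fr V\subseteq H\cup\bigcup_jB_j,\quad\text{where }H=\{x\notin V:\varphi(x)\ge\psi(x)\}.
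\]
The set $H$ is closed, because $\psi-\varphi$ is lower semicontinuous. On $H$ we have $\psi=\varphi$, so $\psi$, and with it every $\varepsilon_i$, is continuous on $H$. By (a), every member of the network is open in the topology generated by $\rho$ and the $\varepsilon_i$. So this topology coincides on $H$ with the given one, and $H$ embeds in $(X,\rho)\times2^\omega$. Therefore $\Ind H\le n$, and the sum theorem gives~\eqref{eq.W}.

\emph{Partitions.}
Let $A$ and $B$ be disjoint closed sets. By (b) and~\eqref{eq.W} there are open sets $P_k$ and $Q_k$, all with boundaries of $\Ind\le n$, such that
\[
X\setminus B=\bigcup_kP_k=\bigcup_k\cl P_k\quad\text{and}\quad X\setminus A=\bigcup_kQ_k=\bigcup_k\cl Q_k.
\]
The open sets
\[
\bigcup_k\Bigl(P_k\setminus\bigcup_{j<k}\cl Q_j\Bigr)\quad\text{and}\quad\bigcup_k\Bigl(Q_k\setminus\bigcup_{j\le k}\cl P_j\Bigr)
\]
are disjoint and contain $A$ and $B$ respectively. The complement of their union lies in $\bigcup_k(\Fr P_k\cup\Fr Q_k)$, so it has $\Ind\le n$.
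\end{proof}

\subsection{A stratifiable topology}

We return to $Z$. For $p\in C^\omega$ put $F_p=\{p\}\times C$, and write $w=\nu\circ u$ and $w_p=\nu\circ u^{F_p}$. Since $\nu$ is non-decreasing, $w$ and $w_p$ are lower semicontinuous, $w_p\le w$, and $w_p(z)=\min w[W_{F_p}(z)]$ for $z\notin F_p$.

Let $Z^*$ be $Z$ with the topology generated by $\tau_e$ and all $w_p$. It is cosmic by Proposition~\ref{prop.ext}. A local base at $y\in F_p$ is formed by the sets
\[
N(y,k)=\{z\in[y]_k:w_p(z)<w(y)+2^{-k}\}\qquad(k\in\omega).
\]

\begin{proposition}
The space $Z^*$ is stratifiable.
\end{proposition}

\begin{proof}
For each $z$ and $k$ choose a cylinder $g(k,z)$, with $z\in g(k,z)\subseteq[z]_k$, on which $w>w(z)-2^{-k}$. We claim that
\[
z\notin N(y,k)\quad\text{implies}\quad g(k+1,z)\cap N(y,k+1)=\emptyset.
\]
Granted this, the sets $U_k=Z\setminus\cl\bigcup_{z\notin U}g(k,z)$ form a stratification.

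Let $y\in F_p$ and $z\notin N(y,k)$, and suppose that $z'$ lies in the intersection. Then $z\in[y]_k$, so $w(z)\ge w_p(z)\ge w(y)+2^{-k}$. Hence $w>w(y)+2^{-k-1}$ on $g(k+1,z)$. But $w_p(z')<w(y)+2^{-k-1}$. So $z'\notin F_p$, and the cylinder $W_{F_p}(z')$ is not contained in $g(k+1,z)$. The two cylinders meet, so $g(k+1,z)\subseteq W_{F_p}(z')$. This gives $w_p(z)=w_p(z')$, a contradiction.
\end{proof}

\subsection{The example}

Fix a positive integer $m$. We apply Section~\ref{sec.plan} to $S=Z\times I^m$ and the maps $\varphi_p(z,y)=w_p(z)$. Then $(S,\tau)=Z^*\times I^m$ is first-countable, stratifiable and cosmic. Put $\Lambda=\{1\}$ and
\[
\gamma(z,y)=\gamma(z),\qquad t_j(z,y)=y_j\quad(j<m),\qquad t_m(z,y)=w(z).
\]
Let $\Omega=Z\times I^m\times I$, with its usual topology, and define $\iota:S\to\Omega$ by $\iota(z,y)=(z,y,w(z))$. For each $p$ the restriction of $\iota$ to $(F_p\times I^m,\tau)$ is an embedding.

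Assign to every $p\in C^\omega$ a set $K(p)\subseteq Z\times I^m$, full over $Z$, in such a way that each full set is assigned to uncountably many $p$.

\begin{proposition}\label{prop.T}
For each $p$ there are a set $T_p\subseteq K(p)\cap(F_p\times I^m)$, $m$-simple for $\tau$, and disjoint closed sets $A_p,B_p\subseteq\Omega$ with the following property: $\gamma[T_p\cap\iota^{-1}[L]]$ has cardinality $\cee$ for every partition $L$ in $\Omega$ between $A_p$ and $B_p$.
\end{proposition}

\begin{proof}
Write $K_c=\{y:(p,c,y)\in K(p)\}$, and let $C_0$ be the set of $c$ for which $K_c$ contains a non-degenerate continuum.

Suppose first that $C_0$ is uncountable. Then there are $j<m$ and rationals $a<b$ such that, for uncountably many $c$, some continuum in $K_c$ meets both $\{y_j\le a\}$ and $\{y_j\ge b\}$. The set of these $c$ is closed, by compactness of the space of subcontinua of $I^m$. As $u$ is semicontinuous, this set contains a Cantor set $C'$ on which $u$ is continuous. Put
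\[
T_p=K(p)\cap(\{p\}\times C'\times I^m),\qquad A_p=\{y_j\le a\},\qquad B_p=\{y_j\ge b\}.
\]
On $T_p$ the topology $\tau$ equals $\tau_e$, so $T_p$ is $m$-simple. For each $c\in C'$ the image under $\iota$ of the chosen continuum over $(p,c)$ joins $A_p$ to $B_p$, so it meets $L$.

Now suppose that $C_0$ is countable, and put $T_p=\{(p,c,y):c\notin C_0,\ y\in K_c\}$. For $c\notin C_0$ the compact set $K_c$ is zero-dimensional. So each of its points has arbitrarily small open neighbourhoods $O$ in $I^m$ with $\Fr O\cap K_c=\emptyset$. By compactness $\Fr O$ also misses $K_{c'}$ for all $c'$ in a clopen neighbourhood of $c$. Hence $(T_p,\tau_e)$ is zero-dimensional. On $T_p$ the topology $\tau$ is generated by $\tau_e$ and $t_m$, so $T_p$ is $1$-simple.

In this case let $A_p$ and $B_p$ be the faces of $\Omega$ where the last coordinate is $0$ and $1$. If $L$ is a partition between them, then
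\[
\{(c,a)\in C\times C:(p,c,y,\nu(a))\in L\text{ for some }y\in K_c\}
\]
is full. By Proposition~\ref{prop.u} there are $\cee$ many $c$ such that $\iota(p,c,y)\in L$ for some $y\in K_c$, and only countably many of them are in $C_0$.
\end{proof}

By Proposition~\ref{prop.generic} there is a generic $X\subseteq\bigcup_pT_p$ that meets all the sets $T_p\cap\iota^{-1}[L]$ of Proposition~\ref{prop.T}. In a separable metrizable space any two disjoint closed sets have a partition that misses a given zero-dimensional subspace. Applied to $\iota[X\cap T_p]\subseteq\Omega$, this shows that
\begin{equation}\label{eq.T}
\ind(X\cap T_p)\ge1\quad\text{for all }p.
\end{equation}

Let $J\subseteq C^\omega$ be finite. For $p\in J$ the set $X\cap T_p$ is closed in $(X,\tau_J)$, and on it $\tau_J$ equals $\tau$. The rest of $X$ is open, and there $\tau_J$ equals $\tau_e$. All these pieces are $m$-simple, so $\dim X^k\le m$ by Proposition~\ref{prop.dim}.

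Suppose that $\ind X\le m$. Apply Proposition~\ref{prop.cut} with $f(z,y)=y$, $d=m$ and $r=1$ to obtain $L$ and $\mathcal U$. Take a countable $J$ such that the members of $\mathcal U$ are $\tau_J$-open. On $Y'=X\setminus\bigcup_{p\in J}T_p$ the topology $\tau_J$ equals $\tau_e$, so with $e(z,y)=z$ we get a full $K\subseteq Z\times I^m$ such that $Y'\cap K\subseteq L$. Choose $p\notin J$ with $K(p)=K$. Then $X\cap T_p\subseteq L$ and $\ind L\le0$, contrary to~\eqref{eq.T}.

So $\ind X^k\ge m+1$. As $X^k$ is stratifiable, the inequality $\Ind\le\dim+1$ forces $\dim X^k=m$ and $\ind X^k=\Ind X^k=m+1$.

Finally, Sipacheva~\cite{Si} proved that the free locally convex space of a stratifiable space is stratifiable. Let $G$ be the additive subgroup generated by $X$ in the free locally convex space of $X$. Then $G$ is stratifiable, and it is the free Abelian group on $X$. Every continuous real function on $X$ extends to a continuous linear functional, and $\gamma$ is one-to-one on $X$, so Proposition~\ref{prop.group} applies. Thus $G$ is cosmic, $\dim G=m$ and $\ind G=\Ind G=m+1$. This completes the proof of Theorem~\ref{thm.strat}.

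\end{document}
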